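\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RZ}{\mathbb R\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\SW}{\mathrm{SW}}

\title[A nine-cycle obstruction]{A nine-cycle obstruction to symplectic small covers in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi proved that a simplicial $3$-sphere supporting a symplectic small cover is flag, that is, all its missing faces are edges.
We prove that these missing edges form no induced cycle of length greater than eight.
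The new obstruction applies to every finite cover of the real moment-angle manifold, and in that setting the bound eight is optimal.
It gives flag $3$-spheres with any number $m\ge 12$ of vertices whose real moment-angle manifolds have no symplectic finite cover.
In contrast, the real moment-angle manifold of every flag $3$-sphere with at most eleven vertices is symplectic.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial $3$-sphere $K$ with $m$ vertices determines a closed orientable $4$-manifold $\RZ_K$ with a $\Z_2^m$-action, its \emph{real moment-angle manifold}.
The quotients by freely acting subgroups of rank $m-4$ are the \emph{small covers} over $K$ of Davis and Januszkiewicz~\cite{DJ}.
These manifolds are aspherical exactly when $K$ is flag~\cite{Davis}.

Ishida~\cite{Ishida} determined the symplectic small covers over cubes, and Choi~\cite{Choi,Choi2} studied products of polygons.
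The main theorem of~\cite{Choi} says that a symplectic four-dimensional small cover is aspherical.
It is deduced from the fact that $\RZ_K$ can be symplectic only if $K$ is flag or is dual to the product $P_3\times P_{m-3}$ of a triangle and a polygon.
Section~7 of~\cite{Choi} leaves open whether $\RZ_K$ is symplectic for every flag $K$.

One can also ask this question up to finite covers.
If $K$ is a flag suspension, then $\RZ_K$ has a symplectic finite cover, by Agol's fibering criterion~\cite{Agol} and Thurston's construction~\cite{Thurston}.
If $K$ is dual to the $120$-cell, LeBrun's conjecture~\cite{LeBrun} predicts that there is no such cover; see~\cite{AL,LM} for work on that conjecture.

Our main result is a second combinatorial obstruction.
Suppose that some finite cover of $\RZ_K$ is symplectic and that $K$ is not dual to $P_3\times P_{m-3}$.
We prove that \emph{$K$ is flag and the graph of missing edges of $K$ has no induced cycle of length greater than eight}.
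See Theorem~\ref{thm:main}, and Corollary~\ref{cor:small} for small covers.
Compared with~\cite[Theorem~4.7]{Choi}, the hypothesis is weaker and the conclusion is stronger.

We then determine the exact range in which flagness is sufficient.
For every flag $3$-sphere with at most eleven vertices, $\RZ_K$ is symplectic.
For each $m\ge12$ there is a flag polytopal $3$-sphere with $m$ vertices such that no finite cover of $\RZ_K$ is symplectic.
See Theorem~\ref{thm:sharp}.
Thus Choi's question has a negative answer, even up to finite covers.

The proof of the obstruction cuts out a piece bounded by $3$-tori and applies Taubes' product formula~\cite{T3}.
On this piece, the square of a Seiberg--Witten basic class is computed in nine ways from its periods on explicit surfaces.
The adjunction inequality forces all these periods to be extremal, which turns out to be impossible because nine is odd.

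Our smallest example has $12$ vertices and $33$ facets.
It appears to be the sphere of Venturello~\cite{Ven}, studied in connection with simplicial volume by Milizia~\cite{Mil} and by Lai and Wan~\cite{LW}.
We claim no novelty for the sphere, and we do not use this identification.

We do not obtain a characterization of all symplectic small covers.
In particular, our results decide neither the case of the $120$-cell nor the asphericity of symplectic small covers in higher dimensions.

\section{Preliminaries}

Homology and cohomology have real coefficients.
We pass freely between PL and smooth $4$-manifolds, and embedded surfaces are locally flat unless stated otherwise.
We write $K_I$ for the full subcomplex on a vertex set $I$.
A \emph{missing face} is a minimal non-face, and the \emph{graph of missing edges} is the complement of the $1$-skeleton.

\subsection{Finite covers of real moment-angle manifolds}
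Let $W_K$ be the right-angled Coxeter group generated by involutions $s_v$, one for each vertex of $K$, where $s_v$ and $s_w$ commute if $vw$ is an edge.
Let $G$ be a finite quotient of $W_K$, and let $G_I$ be the subgroup generated by the $s_v$ with $v\in I$.
We assume that $|G_\sigma|=2^{|\sigma|}$ for $\sigma\in K$, and that $s_v\mapsto-1$ defines a character $\eps$ of $G$.

Let $Z(K,G)$ be the cube complex with vertex set $G$ and one cube \emph{of type $\sigma$} for each pair $(\sigma,gG_\sigma)$ with $\sigma\in K$.
All vertex links are copies of $K$, and $G$ acts on the left.
If $K$ is a $3$-sphere, this is a closed orientable $4$-manifold on which $g$ acts with degree $\eps(g)$.
In particular, its signature is zero.
For a full subcomplex $L=K_I$, the cubes with type in $L$ form disjoint translates of $Z_L:=Z(L,G_I)$.
One has $Z(K,\Z_2^m)=\RZ_K$ and $\pi_1(\RZ_K)=[W_K,W_K]$; see~\cite{Davis}.

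We call $G$ \emph{split} if $W_K\to\Z_2^m$ factors through $G$ and $G_I\cap G_J=1$ whenever $I\cap J=\varnothing$.
In this case $Z_{L\ast L'}=Z_L\times Z_{L'}$ for every full subcomplex $L\ast L'$.
Moreover, the composite
\begin{equation}\label{eq:retract}
Z_L\subset Z(K,G)\longrightarrow\RZ_K\longrightarrow\RZ_L
\end{equation}
is a finite covering, where the last map is the coordinate projection.

\begin{lemma}\label{lem:split}
Every connected finite cover of $\RZ_K$ is covered by $Z(K,G)$ for some split $G$.
\end{lemma}
\begin{proof}
Choose a normal subgroup $\Gamma$ of finite index in $W_K$ contained in the fundamental group of the cover.
Let $\rho_I$ be the endomorphism of $W_K$ which fixes $s_v$ for $v\in I$ and kills the other generators.
Put $\Gamma'=\bigcap_I\rho_I^{-1}(\Gamma)\subset\Gamma$.
Since $\rho_I\rho_J=\rho_{I\cap J}$, each $\rho_I$ descends to $G=W_K/\Gamma'$.
It is the identity on $G_I$ and is trivial on $G_J$ if $I\cap J=\varnothing$.
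\end{proof}

\subsection{Seiberg--Witten invariants}
For a closed connected oriented $4$-manifold $X$ with $b_2^+>1$, put
$$
\SW_X=\sum_{\mathfrak s}\SW(\mathfrak s)\,e^{c_1(\mathfrak s)}\in\Z[H^2(X)].
$$
We call the elements of its support \emph{basic classes}.

\begin{theorem}\label{thm:SW}
For such an $X$, the following hold.
\begin{enumerate}
\item If $X$ is symplectic, then $\SW_X\ne0$ \cite{T1,T2}.
\item Every basic class $\kappa$ satisfies $\kappa^2\ge2\chi(X)+3\sigma(X)$.
\item If $\Sigma$ is an embedded closed connected oriented surface of positive genus with $\Sigma^2\ge0$, then $\Sigma^2+|\kappa\cdot\Sigma|\le-\chi(\Sigma)$ for every basic class $\kappa$ \cite{KM,MST}.
\item If $X$ contains an embedded sphere of square zero which is nonzero in $H_2(X)$, then $\SW_X=0$ \cite{FS}.
\end{enumerate}
\end{theorem}

Statement~(2) is the dimension formula.
Ignoring torsion causes no cancellation in~(1), because by~\cite{T2} the canonical $\mathrm{Spin}^c$ structure is determined, among those with nonzero invariant, by the pairing of $c_1$ with the symplectic class.

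Now let $N$ be a compact connected oriented $4$-manifold whose boundary is a nonempty union of $3$-tori.
A class $\varpi\in H^2(N)$ is \emph{admissible} if it is nonzero on each boundary component.

\begin{theorem}[Taubes~\cite{T3}]\label{thm:glue}
An admissible class $\varpi$ determines, up to sign, a formal series $\SW_N=\sum n_ze^z$, with $z\in H^2(N,\partial N)$ and $n_z\in\Z$, having the following properties.
\begin{enumerate}
\item It is natural under orientation-preserving diffeomorphisms of $(N,\varpi)$, and is unchanged when $\varpi$ moves through admissible classes.
\item For each $t\in\R$, only finitely many $z$ with a given image in $H^2(N)$ satisfy $n_z\ne0$ and $z\cdot\varpi\le t$.
\item Suppose that $b_2^+(N)\ge1$, that $N$ lies in a closed $4$-manifold $X$ with $b_2^+(X)>1$, and that $\varpi$ extends to $X$.
Let $N_0=N,N_1,\dots,N_k$ be the pieces obtained by cutting $X$ along $\partial N$, and let $j_i\colon H^2(N_i,\partial N_i)\to H^2(X)$ be extension by zero.
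Then $\SW_X=\pm\prod_i j_i(\SW_{N_i})$.
\end{enumerate}
\end{theorem}

This is the invariant of~\cite[Sections~1 and~2]{T3} with torsion divided out.
Statement~(3) follows by applying the separating or nonseparating case of the product formula there once for each component of $\partial N$.
See also~\cite{MMS}.

\section{The flagness obstruction for finite covers}

We first extend Choi's obstruction to finite covers.
The argument follows~\cite[Section~4]{Choi}, with an additional step to allow for knotted missing triangles.

\begin{proposition}\label{prop:flag}
Let $K$ be a simplicial $3$-sphere with $m$ vertices.
If a finite cover of $\RZ_K$ is symplectic, then $K$ is flag or $K\cong\partial(P_3\times P_{m-3})^\ast$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:split}, some $X=Z(K,G)$ with $G$ split is symplectic.
Let $I$ be a missing face with $|I|\ge3$.
Then $S=Z_{K_I}$ is a PL sphere of dimension $|I|-1$, and $[S]\ne0$ in $H_\ast(X)$ by~\eqref{eq:retract}.

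If $|I|=5$, then $X=S^4$, which is not symplectic.
If $|I|=4$, then $S$ is a nonseparating $3$-sphere, so $X\cong X'\#(S^1\times S^3)$ with $b_2^+(X')>0$.
This contradicts~\cite[Proposition~1]{KMT}, by which one summand must be negative definite and have a fundamental group without nontrivial finite quotients.

Let $|I|=3$ and $v\in I$.
The reflection $s_v$ preserves $S$ and reverses the orientations of both $S$ and $X$, so $[S]^2=0$.
The sphere $S$ is locally flat except possibly at its eight vertices, and the local knots at $g$ and $s_vg$ are inverse in the concordance group.
The sum of the eight knots is therefore slice, and $[S]$ is represented by a smooth sphere~\cite{FM}.
Theorem~\ref{thm:SW} gives $b_2^+(X)=1$, whence $b_2(\RZ_K)\le b_2(X)=2$.
By~\cite[Lemma~4.2]{Choi}, a $3$-sphere with a missing triangle and $b_2(\RZ_K)\le2$ is dual to $P_3\times P_{m-3}$.
\end{proof}

\section{The nine-cycle obstruction}

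Let $B$ be the simplicial complex on $\Z_9$ whose faces are the sets containing no two consecutive elements.
Its missing faces are the edges of a $9$-cycle.
Its maximal faces are the nine tetrahedra $\{i,i+2,i+4,i+6\}$ and the three triangles $\{i,i+3,i+6\}$.
In this section $[i,j]$ denotes the set $\{i,i+1,\dots,j\}\subset\Z_9$, or the full subcomplex on it.

\subsection{A sphere with twelve vertices}
For $r\in\Z_3$, the vertices $i\not\equiv r\pmod 3$ span an octahedral $2$-sphere
$$
O_r=\{r+1,r+2\}\ast\{r+4,r+5\}\ast\{r+7,r+8\}\subset B.
$$
Take three new vertices $p_r$, indexed modulo $3$, and put
$$
T=B\cup(p_0\ast O_0)\cup(p_1\ast O_1)\cup(p_2\ast O_2).
$$
This is a flag complex with face numbers $(12,45,66,33)$.

\begin{lemma}\label{lem:T}
There is a $4$-polytope $R$ whose facets are the nine tetrahedra of $B$ and three octahedra bounded by the $O_r$.
Hence $T$ is a polytopal $3$-sphere.
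\end{lemma}
\begin{proof}
Let $\zeta=e^{2\pi\sqrt{-1}/9}$, and let $R$ be the convex hull of the points $(\zeta^{3i},\zeta^{4i})\in\mathbb C^2$.
Over each of the three values of the first coordinate lies an equilateral triangle.
On these triangles, an affine functional is a linear functional $\ell$ of the second coordinate plus three arbitrary constants.

The facets with $\ell=0$ are the three antiprisms spanned by two triangles.
For any other facet, $\ell$ is an outer normal to an edge of one triangle, and the facet consists of this edge and one vertex of each other triangle.
The second coordinates of these vertices are four consecutive powers of $\zeta$, so their labels are $\{i,i+2,i+4,i+6\}$.
The same description shows that the antiprisms are bounded by the $O_r$.
Placing a low pyramid on each antiprism gives $T$.
\end{proof}

In particular, every edge cycle of length at most five in $T$ is unknotted, since a Schlegel diagram realizes it as a polygon in $\R^3$ with fewer than six sides.
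The cubical surfaces used below have such cycles as vertex links, so they are locally flat.

\begin{lemma}\label{lem:balls}
If $B$ is a full subcomplex of a simplicial $3$-sphere $K$, then $K=B\cup D_0\cup D_1\cup D_2$, where the $D_r$ are $3$-balls with disjoint interiors and $D_r\cap B=\partial D_r=O_r$.
\end{lemma}
\begin{proof}
The space $|B|\setminus|O_r|$ deformation retracts onto the triangle $\{r,r+3,r+6\}$, so it lies on one side of $O_r$.
Let $D_r$ be the ball on the other side.
The interiors of the $D_r$ are distinct components of $|K|\setminus|B|$.
In $B\cup D_0\cup D_1\cup D_2$, as in $T$, every triangle lies in two tetrahedra.
Hence this subcomplex is all of $K$.
\end{proof}

\subsection{Reduction to a double}
Fix $K$ as in Lemma~\ref{lem:balls} and a split quotient $\widetilde G$ of $W_K$.
Put $X=Z(K,\widetilde G)$, and let $G\subset\widetilde G$ be generated by the $s_i$ with $i\in\Z_9$.

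For each $r$, the cubes with type in $D_r$ form a $4$-manifold whose boundary consists of the translates of the $3$-torus $Z_{O_r}$.
Let $N\subset X$ be the union of $Z_B$ and collars, in these three manifolds, of the boundary tori lying in $Z_B$.
Then $N$ is a compact $4$-manifold which deformation retracts onto $Z_B$, and $\partial N$ is a disjoint union of $3$-tori.

Let $H=G\times\langle\tau\rangle$ with $\tau^2=1$.
Regard $H$ as a quotient of $W_T$ by sending each $s_{p_r}$ to $\tau$, and put $Y=Z(T,H)$.
This manifold consists of two copies of $Z_B$ joined by one cylinder over each of the tori above.
Thus $Y=N\cup\tau N$ is the double of $N$, and we orient it compatibly with $N$.
The face numbers of $T$ give
\begin{equation}\label{eq:chi}
\chi(Y)=|H|\left(1-\tfrac{12}2+\tfrac{45}4-\tfrac{66}8+\tfrac{33}{16}\right)=\frac{|H|}{16}.
\end{equation}

\begin{lemma}\label{lem:hyp}
The groups $H^2(X)$, $H^2(N)$ and $H^2(Y)$ surject onto the second cohomology of each component of $\partial N$.
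Moreover, $b_2^+(X)>1$, $b_2^+(Y)>1$ and $b_2^+(N)\ge1$.
\end{lemma}
\begin{proof}
Surjectivity follows from~\eqref{eq:retract} with $L=O_r$, and from the folding retraction $Y\to N$.
Thus $X$ and $Y$ have $b_2\ge3$, and both have signature zero.

The tori in $Z_B$ through the identity with types $\{1,2\}\ast\{5,6\}$ and $\{3,4\}\ast\{7,8\}$ meet only there, by splitness.
The first square bounds a cone with apex $8$, and separates $3$ from $4$ in the link of $8$ in $T$.
So the squares have linking number $\pm1$, and the tori have intersection number $\pm1$.
Since $N$ has an orientation-reversing symmetry, $b_2^+(N)\ge1$.
\end{proof}

For $i\in\Z_9$, consider the induced pentagon
$$
C_i=(i-1,\ i+1,\ p_{i-1},\ i,\ p_{i+1})\subset T.
$$
For $g\in G$, let $\Sigma_i(g)=gZ_{C_i}\subset Y$, oriented by this cyclic order at the vertex $g$.
If this surface has $n$ vertices, its Euler characteristic is $-n/4$.

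Let $c\in H^2(Y)$ satisfy $\tau^\ast c=-c$.
We write $\bar c$ for the $\tau$-invariant class which agrees with $c$ on $N$, and we define the \emph{normalized periods} of $c$ by
$$
A_i\colon G\to\R,\qquad A_i(g)=\frac{c\cdot\Sigma_i(g)}{-\chi(\Sigma_i(g))}.
$$

\begin{proposition}\label{prop:class}
If $\SW_X\ne0$, then there is $c\in H^2(Y)$ with $\tau^\ast c=-c$ such that
\begin{enumerate}
\item $c\cdot\bar c\ge2\chi(Y)$;
\item $c$ vanishes on every embedded torus;
\item $|A_i(g)|\le1$ for all $i$ and $g$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:hyp}, the admissible classes on $N$ form the complement of finitely many subspaces of codimension three.
This set is connected, so $\SW_N$ is independent of $\varpi$.
The same lemma shows that Theorem~\ref{thm:glue}(3) applies to both $X$ and $Y$.
Applied to $X$, it gives $\SW_N\ne0$.

The map $j\colon H^2(N,\partial N)\to H^2(Y)$ is Poincar\'e dual to $H_2(N)\to H_2(Y)$, and is injective because $N$ is a retract of $Y$.
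Let $\Delta\ne\varnothing$ be the support of $F=j(\SW_N)$.
For any $h\in G$ with $\eps(h)=-1$, the map $\tau h$ preserves the orientation of $Y$ and exchanges its halves.
Hence
$$
\SW_Y=\pm F\cdot(\tau h)^\ast F,
$$
and $\Delta'=(\tau h)^\ast\Delta$ is independent of $h$.

Group the terms of the two factors by their restrictions to $N$ and $\tau N$, respectively.
Each group is a Laurent polynomial, by Theorem~\ref{thm:glue}(2) for $\varpi$ and $-\varpi$.
The products of two such groups are nonzero and have pairwise disjoint supports.
Since $\SW_Y$ has finitely many terms, $\Delta$ is finite and $\SW_Y\ne0$.
Newton polytopes add under multiplication, so the convex hull of the basic classes of $Y$ is the convex hull of $\Delta+\Delta'$.
Every point of this convex hull satisfies the inequality of Theorem~\ref{thm:SW}(3).

A vertex $z+z'$ of the convex hull is a basic class, and $z\cdot z'=0$.
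Thus $z^2+z'^2\ge2\chi(Y)$.
As $\Delta'$ is isometric to $\Delta$, we can fix $z\in\Delta$ with $z^2\ge\chi(Y)$.
Put $c=z-\tau^\ast z$.
Then $\bar c=z+\tau^\ast z$ and $c\cdot\bar c=2z^2$, proving~(1).

The barycenter of $\Delta$ corresponds to a class in $H_2(N)=H_2(Z_B)$ fixed by $G^+=G\cap\ker\eps$.
In positive degrees, the $G^+$-invariant cellular chains of $Z_B$ are the simplicial chains of $B$, shifted by one.
So $H_2(Z_B)^{G^+}\cong H_1(B)$, which vanishes by Lemma~\ref{lem:T}.
Hence $\Delta$ and $\Delta'$ have barycenter zero, and $z$ itself lies in the convex hull of the basic classes.
No embedded torus in $Y$ has positive square, by Theorem~\ref{thm:SW}(3), and applying $\tau$ excludes negative squares.
Therefore $z$ vanishes on all embedded tori, which gives~(2).

Finally, let $\Sigma=\Sigma_i(g)$ and $h=gs_ig^{-1}$.
Both $\tau$ and $h$ preserve $\Sigma$ and reverse its orientation.
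Hence $\Sigma^2=0$, and
$$
c\cdot\Sigma=2z\cdot\Sigma=\bigl(z+(\tau h)^\ast z\bigr)\cdot\Sigma.
$$
The class on the right lies in $\Delta+\Delta'$, so (3) follows.
\end{proof}

\subsection{A formula for the intersection number}
Throughout this subsection, $c\in H^2(Y)$ satisfies $\tau^\ast c=-c$ and vanishes on every embedded torus.

Let $V=\R^G$, with $\langle f,f'\rangle=|G|^{-1}\sum_gf(g)f'(g)$ and $(s_if)(g)=f(gs_i)$.
For $I\subset\Z_9$, let $V_I^\pm$ be the subspace on which every $s_i$ with $i\in I$ acts as $\pm1$.
Let $\Pi_I=|G_I|^{-1}\sum_{h\in G_I}\eps(h)h$ be the orthogonal projection onto $V_I^-$.
Thus $\Pi_i=(1-s_i)/2$, and we also set $\Pi_{p_r}=1$.
Multiplication by $\eps$ is a self-adjoint isometry, and
\begin{equation}\label{eq:eps}
\Pi_i\eps=\eps(1-\Pi_i),\qquad \langle\eps f,f'\rangle=0\ \text{ for } f,f'\in V_i^+\qquad(i\in\Z_9).
\end{equation}

A $\tau$-anti-invariant cellular $k$-cochain $u$ on $Y$ is an alternating family of vectors $u_{v_1\dots v_k}\in V$, indexed by the ordered simplices of $T$ and fixed by $\Pi_{v_1},\dots,\Pi_{v_k}$.
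Here $u_{v_1\dots v_k}(g)$ is the value on the cube oriented by the edges of types $v_1,\dots,v_k$ leaving $g$.
Up to a factor $-2$, which we omit, the coboundary is
$$
(\delta u)_{v_0\dots v_k}=\sum_l(-1)^l\,\Pi_{v_l}u_{v_0\dots\widehat{v_l}\dots v_k}.
$$

Let $u$ be such a cocycle representing $c$.
Then $\bar c$ is represented by the $\tau$-invariant cochain which agrees with $u$ on $Z_B$ and vanishes on the types containing some $p_r$.
We have
\begin{equation}\label{eq:cup}
c\cdot\bar c=\chi(Y)\sum\langle u_{vw},\eps u_{v'w'}\rangle.
\end{equation}
The sum is over ordered pairs of opposite edges $vw$, $v'w'$ in tetrahedra of $T$ with $vw\in B$, the edges being directed so that $(v,w,v',w')$ is positively oriented.
To see this, represent cochains by differential forms using multi-affine interpolation on cubes.
The integral of the wedge product over a $4$-cube is then the mean, over its sixteen corners, of the signed sum of products of the values on complementary squares at that corner.
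Summing over the cubes and using~\eqref{eq:chi} gives~\eqref{eq:cup}.

For $k\in\Z_9$, the common neighbors of $k$ and $k+1$ form the set $L_k=[k+3,k+7]\cup\{p_{k+2}\}$.

\begin{lemma}\label{lem:circle}
For each $k\in\Z_9$ there is $a_k\in V^-_{k,k+1}$, depending on $u$, such that
$$
\Pi_{k,k+1}(u_{v,k}-u_{v,k+1})=\Pi_va_k\qquad(v\in L_k).
$$
\end{lemma}
\begin{proof}
The left side defines an anti-invariant $1$-cochain on the graph formed by the edges of $Y$ with type in $L_k$.
Up to a constant factor, its value on an edge is the integral of $u$ over the product of that edge with a circle of type $\{k,k+1\}$.
The product of a simple cycle with this circle is an embedded torus, since $H_{\{k,k+1\}}\cap H_{L_k}=1$.
So the $1$-cochain vanishes on cycles, and has the form $(\Pi_va)_v$ for some $a\in V$.
Take $a_k=\Pi_{k,k+1}a$.
\end{proof}

\begin{lemma}\label{lem:normal}
The cocycle $u$ can be chosen so that $u_{ij}=0$ for all edges $ij$ of $[1,8]$.
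\end{lemma}
\begin{proof}
We work on the part of $Z_B$ with types in $[1,8]$, and extend all correcting $1$-cochains by zero on the other types.
The complex $[1,8]$ is the union of
$$
J=[1,3]\ast[5,8]\quad\text{and}\quad J'=[1,4]\ast[6,8].
$$
The four factors are forests, so their cube complexes have no second homology.
Hence $H_2(Z_J)$ and $H_2(Z_{J'})$ are spanned by embedded product tori, and $c$ vanishes on all translates of $Z_J$ and $Z_{J'}$.
By Mayer--Vietoris, the restriction of $c$ comes from a degree-one class on the part of type $J\cap J'=[1,3]\ast[6,8]$.

On each component, this class is a sum of classes pulled back from the two factors.
In the first factor the squares of type $\{1,3\}$ are disjoint, so every degree-one class has a representative supported on edges of type $2$.
In the second factor the same holds with type $7$.
Thus the class is represented by a cocycle $\xi$ whose only entries are $\xi_2\in V^+_{[6,8]}$ and $\xi_7\in V^+_{[1,3]}$.
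Compute the connecting map on $J'$ for the first entry and on $J$ for the second.
We may then assume that the only nonzero entries of $u$ on $[1,8]$ are
$$
u_{42}\in V^+_{[6,8]}\quad\text{and}\quad u_{57}\in V^+_{[1,3]}.
$$

Lemma~\ref{lem:circle} now gives $a_1\in V^-_{1,2}\cap V^+_{[5,8]}$ with $\Pi_{1,2}u_{42}=-\Pi_4a_1$.
Add the coboundary of the $1$-cochain with the single entry $a_1$ at the vertex $2$.
On $[1,8]$ this only adds $\Pi_4a_1$ to $u_{42}$, so afterwards $\Pi_{1,2}u_{42}=0$.

The subspace $U=V_4^-\cap V^+_{[6,8]}$ contains $u_{42}$ and is preserved by $s_1$ and $s_2$.
The kernel of the sum map $\Pi_1U\oplus\Pi_2U\to U$ consists of the pairs $(x,-x)$ with $x\in U\cap V^-_{1,2}$.
The pair $(0,u_{42})$ is orthogonal to this kernel, so it lies in the image of the adjoint.
That is, $\Pi_1y=0$ and $\Pi_2y=u_{42}$ for some $y\in U$.
Adding the coboundary of the $1$-cochain with the single entry $y$ at the vertex $4$ kills $u_{42}$ and changes no other entry on $[1,8]$.
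The same argument with all indices negated kills $u_{57}$.
\end{proof}

\begin{proposition}\label{prop:formula}
For every $i\in\Z_9$,
$$
|c\cdot\bar c|=2\chi(Y)\,\bigl|\langle\eps A_i,A_{i+5}\rangle\bigr|.
$$
\end{proposition}
\begin{proof}
The hypotheses are unchanged by a cyclic relabeling, so we may take $i=2$.
Choose $u$ as in Lemma~\ref{lem:normal}, and take the $a_k$ for this $u$.
Lemma~\ref{lem:circle} gives
\begin{equation}\label{eq:inv}
a_1\in V^+_{[4,8]},\quad a_2\in V^+_{[5,8]},\quad a_5\in V_8^+,\quad a_6\in V^+_{[1,4]},\quad a_7\in V^+_{[1,5]}.
\end{equation}

In a nonzero term of~\eqref{eq:cup}, the edge $vw$ contains $0$, and $v'w'$ contains $p_1$ or $p_2$.
Let $Q_1$ and $Q_2$ be the two corresponding partial sums.
Since only the absolute value matters, we orient $T$ so that $(0,2,p_1,5)$ is positive.
Put $\alpha_j=u_{0j}$ and $\beta_j=u_{p_1j}$.
The link of the edge $0p_1$ is $\{2,3\}\ast\{5,6\}$, so
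$$
Q_1=\langle\alpha_2-\alpha_3,\eps(\beta_5-\beta_6)\rangle-\langle\alpha_5-\alpha_6,\eps(\beta_2-\beta_3)\rangle.
$$
Since $\delta u=0$ and $u$ vanishes on $[1,8]$, both $\alpha$ and $\beta$ are $1$-cocycles on the tori of type $\{2,3\}\ast\{5,6\}$.
Up to a constant, $Q_1$ is the sum of their cup products on these tori.
We may therefore replace them by the translation-invariant cocycles with the same periods.
This applies $\Pi_{2,3}$ or $\Pi_{5,6}$ to each of the four differences.
By Lemma~\ref{lem:circle}, \eqref{eq:eps} and~\eqref{eq:inv},
\begin{align*}
Q_1&=\langle\Pi_0a_2,\eps a_5\rangle-\langle\Pi_0a_5,\eps a_2\rangle\\
&=\langle\eps a_2,a_5\rangle-2\langle\eps a_2,\Pi_0a_5\rangle=-2\langle\eps a_2,\Pi_0a_5\rangle.
\end{align*}
The cocycle condition on $\{0,5,7\}$ reads $\Pi_7\alpha_5=\Pi_5\alpha_7$.
As $\eps a_2\in V^-_{[5,7]}$, we get
$$
\langle\eps a_2,\Pi_0a_5\rangle=\langle\eps a_2,\alpha_5-\alpha_6\rangle=\langle\eps a_2,\alpha_7-\alpha_6\rangle=-\langle\eps a_2,\Pi_0a_6\rangle.
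$$
Hence $Q_1=2\langle\eps a_2,\Pi_0a_6\rangle$.

Negating all indices preserves the orientation of $T$, because it acts on the tetrahedron $\{1,3,6,8\}$ by an even permutation.
It exchanges $p_1$ and $p_2$, and replaces $(a_2,a_6)$ by $(-a_6,-a_2)$.
The same computation therefore gives
$$
Q_2=2\langle\eps a_6,\Pi_0a_2\rangle=2\langle\eps a_2,(1-\Pi_0)a_6\rangle.
$$
Thus $|c\cdot\bar c|=2\chi(Y)|\langle\eps a_2,a_6\rangle|$.

It remains to express this in terms of periods.
Summing over the $n$ vertices of $\Sigma_2(g)$ counts each square four times, and $-\chi(\Sigma_2(g))=n/4$.
So
$$
A_2=\Pi_{[1,3]}(u_{13}+u_{3p_1}+u_{p_12}+u_{2p_0}+u_{p_01})=\Pi_{[1,3]}(a_1+a_2),
$$
and likewise $A_7=\Pi_{[6,8]}(a_6+a_7)$.
By~\eqref{eq:inv}, we have $\eps A_7\in V^-_{[1,3]}$ and $\eps(a_1+a_2)\in V^-_{[6,8]}$.
Hence the two projections can be dropped in turn, and
$$
\langle\eps A_2,A_7\rangle=\langle\eps(a_1+a_2),a_6+a_7\rangle=\langle\eps a_2,a_6\rangle.
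$$
The last equality follows from~\eqref{eq:eps}, since $a_1,a_6,a_7\in V_4^+$ and $a_2,a_7\in V_5^+$.
\end{proof}

\subsection{The main theorem}
We can now compare the two propositions.

\begin{theorem}\label{thm:main}
Let $K$ be a simplicial $3$-sphere with $m$ vertices, and suppose that some finite cover of $\RZ_K$ is symplectic.
Then either $K\cong\partial(P_3\times P_{m-3})^\ast$, or $K$ is flag and its graph of missing edges has no induced cycle of length greater than eight.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:flag}, we may assume that $K$ is flag.
An induced cycle of missing edges of length at least ten contains five vertices which are pairwise adjacent in $K$.
They would span a $4$-simplex, which is impossible.

Suppose that there is an induced cycle of length nine.
Its vertices span a full subcomplex $B$.
By Lemma~\ref{lem:split}, some $X=Z(K,\widetilde G)$ with $\widetilde G$ split is symplectic.
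Then $\SW_X\ne0$ by Lemma~\ref{lem:hyp} and Theorem~\ref{thm:SW}.
Propositions~\ref{prop:class} and~\ref{prop:formula} give functions $A_i$ on $G$ with
$$
|A_i|\le1\quad\text{and}\quad|\langle\eps A_i,A_{i+5}\rangle|\ge1\qquad(i\in\Z_9).
$$
Since the inner product is an average, $|A_i|\equiv1$ and $A_{i+5}=\pm\eps A_i$, with a sign depending only on $i$.
Applying this nine times gives $A_0=\pm\eps A_0$.
Thus $\eps$ is constant on $G$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:small}
Let $M$ be a symplectic small cover over a simplicial $3$-sphere $K$.
Then $M$ is aspherical, and the graph of missing edges of $K$ has no induced cycle of length greater than eight.
In particular, if $K$ is dual to a simple polytope, there are no nine facets $F_i$, $i\in\Z_9$, such that $F_i\cap F_j=\varnothing$ exactly when $j=i\pm1$.
\end{corollary}
\begin{proof}
The finite cover $\RZ_K$ of $M$ is symplectic.
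The exceptional sphere in Theorem~\ref{thm:main} supports no symplectic small cover, by~\cite[Proposition~5.2]{Choi}.
\end{proof}

\begin{example}\label{ex:small}
Write the elements of $\Z_2^3$ as integers in binary.
Assign to the vertices $0,1,\dots,8,p_1,p_2$ the values
$$
x=[0,0,1,1,2,4,5,6,3,2,3],
$$
and put $\lambda(v)=(1,x_v)\in\Z_2^4$.
On each tetrahedron of $T$ not containing $p_0$, the four values are distinct and have nonzero sum.
Hence the four vectors $\lambda(v)$ form a basis.

Remove the open star of $p_0$ and double the remaining ball along $O_0$.
Repeat this operation at one copy of $p_1$.
We obtain a flag sphere $K$ with $24$ vertices and $108$ edges, containing $B$ as a full subcomplex.
It is polytopal: two copies of a polytope can be glued convexly along a facet after a projective transformation, so we may double $R$ twice and then add the pyramids.

The map $\lambda$ defines a small cover $M$ over $K$, which is orientable because all first coordinates are $1$.
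We have $\chi(M)=f_1-5f_0+16=4$, so $b_2(M)\ge2$.
Thus $M$ is aspherical, is c-symplectic by~\cite[Proposition~2.5]{Choi}, and satisfies the congruence $\chi\equiv0\pmod4$ of~\cite[Proposition~3.4]{Choi}.
By Theorem~\ref{thm:main}, no finite cover of $M$ is symplectic.
\end{example}

\section{Flag spheres with at most eleven vertices}

We construct symplectic forms by means of branched covers of the four-torus.
Symplectic forms on branched covers are well known~\cite{Gompf}, and Lin and Martelli~\cite{LM} apply them to the branched covers obtained by merging facets of a polytope.
In our case the form can be written down directly.

A \emph{cut} of $[0,1]^n$ is a subset $\{x_i=e,\ x_j=t\}$, where $i\ne j$, $e\in\{0,1\}$ and $0<t<1$.
A finite family of cuts is \emph{generic} if the numbers $t$ are distinct and cuts in the same facet are parallel.
Such a family divides the facets into boxes, which we call \emph{slabs}.
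A nonempty intersection of $k$ slabs is a box of dimension $n-k$.
These boxes form a cell decomposition of the boundary, dual to the nerve of the slabs.
The nerve is thus a simplicial $(n-1)$-sphere, and it is flag because pairwise intersecting boxes have a common point.

\begin{proposition}\label{prop:cuts}
If $K$ is the nerve of a generic family of cuts of $[0,1]^4$, then $\RZ_K$ is symplectic.
\end{proposition}
\begin{proof}
Write $\RZ_K=(\Z_2^m\times[0,1]^4)/\sim$, with the slabs as mirrors.
Define
$$
\pi\colon\RZ_K\to(\R/2\Z)^4,\qquad[g,x]\mapsto y=(\pm x_1,\dots,\pm x_4),
$$
where the $i$th sign is the parity of the number of slabs in the support of $g$ lying in $\{x_i=0\}\cup\{x_i=1\}$.
Two cuts through the same point involve disjoint pairs of coordinates.
Near any point, $\pi$ is the product of a map $z\mapsto z^2$ to the $(y_i,y_j)$-plane for each cut through that point, and the identity in the remaining coordinates.
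We use these charts for the smooth structure, as usual for a branched cover.

The cuts involving a pair $\{i,j\}$ determine finitely many points of the $(y_i,y_j)$-torus.
On their complement, choose a positive smooth function $\mu_{ij}=\mu_{ji}$ which near each of these points is the reciprocal of the distance to it.
Put
$$
\omega_{ij}=\pi^\ast(\mu_{ij}\,dy_i\wedge dy_j).
$$
Since $z\mapsto z^2$ has Jacobian $4|z|^2$, this extends to a smooth closed form, equal to a nonzero multiple of the area form of the $z$-plane near such a cut.
Let
$$
\Omega=\omega_{12}+\omega_{34}+\omega_{13}+\omega_{42}+\omega_{14}+\omega_{23}.
$$
Two summands with a common index have zero product, so
$$
\tfrac12\Omega^2=\omega_{12}\wedge\omega_{34}+\omega_{13}\wedge\omega_{42}+\omega_{14}\wedge\omega_{23}.
$$
All three terms are nonnegative.
At any point, one of the three partitions of $\{1,2,3,4\}$ contains the coordinate pairs of all cuts through that point, and the corresponding term is positive.
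Hence $\Omega$ is symplectic.
\end{proof}

\begin{remark}
The number eight in Theorem~\ref{thm:main} cannot be lowered.
Take the four cuts $\{x_i=1,\ x_{i+1}=t_i\}$, $i\in\Z_4$.
The eight slabs $\{x_i=0\}$ and $\{x_i=1,\ x_{i+1}\ge t_i\}$ form an induced $8$-cycle of missing edges.
\end{remark}

\begin{lemma}\label{lem:two}
Every flag $2$-sphere $L$ with at most nine vertices is the nerve of a generic family of cuts of $[0,1]^3$.
If $L$ has at most eight vertices and $C$ is an induced cycle of length at least four, the identification can be chosen so that $C$ consists of the slabs met by a generic plane $x_j=t$.
\end{lemma}
\begin{proof}
A flag $2$-sphere has at least six vertices, and there are $1,1,2,4$ of them with $6,7,8,9$ vertices; these are the $4$-connected triangulations counted in~\cite{BM}.
To a word $i_1\dots i_k$ in the letters $1,2$, associate the cuts $\{x_{i_l}=0,\ x_3=t_l\}$ with $t_1<\dots<t_k$.
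The empty word and the word $1$ give the spheres with six and seven vertices.
The words $11$, $12$, $111$, $112$, $121$ give the degree sequences
$$
4^66^2,\qquad4^45^4,\qquad4^77^2,\qquad4^55^26^2,\qquad4^45^46.
$$
The three cuts $\{x_i=0,\ x_{i+1}=t_i\}$, $i\in\Z_3$, give $4^35^6$.
This accounts for all eight spheres.

The words $1^k$ give suspensions of polygons, with poles $x_2=0$ and $x_2=1$.
Here $C$ is either the equator, given by a plane $x_2=t$, or consists of the poles and two nonadjacent vertices of the equator.
After a rotation, one of these vertices is the face $x_1=1$, and $C$ is given by a plane $x_3=t$.

For the word $12$, the vertices of degree five form a square $a,b,a',b'$.
On one side lies an edge $dd'$, with both ends adjacent to $b,b'$, and with further edges $ad$, $a'd'$.
On the other side lies an edge $ee'$, with both ends adjacent to $a,a'$, and with further edges $be$, $b'e'$.
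We label so that $a,b,d,e$ are the uncut faces.
The cycle $C$ omits at most four vertices, so it is a vertex link or a square with an edge on each side.
The only such square is $aba'b'$, given by $x_3=t$ with $t_1<t<t_2$.
The automorphisms $(a\,a')(d\,d')$ and $(b\,b')(e\,e')$ move every vertex to an uncut face, whose link is given by a nearby parallel plane.
\end{proof}

\begin{theorem}\label{thm:sharp}
The following hold.
\begin{enumerate}
\item If $K$ is a flag $3$-sphere with at most eleven vertices, then $\RZ_K$ is symplectic.
\item For every $m\ge12$, there is a flag polytopal $3$-sphere $K$ with $m$ vertices such that no finite cover of $\RZ_K$ is symplectic.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The structure of small flag spheres is studied in~\cite{NP,LN}; we include the argument we need.
The Davis--Okun inequality~\cite[Theorem~11.2.1]{DO} says that $K$ has at least $5m-16$ edges.
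For $m\le11$, it follows that some vertex $v$ has at most two non-neighbors.
It has at least one, since $K$ is not a cone.
Its link $L$ is a flag $2$-sphere and a full subcomplex.

If $v$ has one non-neighbor, then $K$ is the suspension of $L$, which has at most nine vertices.
Multiplying the cuts of Lemma~\ref{lem:two} by $[0,1]$ realizes $K$ as a nerve.

Suppose that $v$ has two non-neighbors $w,w'$, so that $L$ has at most eight vertices.
The complement of the closed star of $v$ is connected and deformation retracts onto $K_{\{w,w'\}}$.
So $ww'$ is an edge, and its link $C$ is an induced cycle of $L$ of length at least four.
Deleting $w'$ from the link of $w$ leaves a disk $E\subset L$ bounded by $C$, and we define $E'$ symmetrically.
Each triangle of $L$ lies in exactly one of these disks, and
$$
K=(v\ast L)\cup(w\ast E)\cup(w'\ast E')\cup(ww'\ast C).
$$
Thus $K$ is determined by $(L,C)$.
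Realize this pair by cuts and a plane $x_j=t$ as in Lemma~\ref{lem:two}.
Multiplying the cuts by $[0,1]$ and adding the cut $\{x_4=0,\ x_j=t\}$ gives a generic family with nerve $K$.
In both cases Proposition~\ref{prop:cuts} applies.

(2) Starting from $T$, successively subdivide $m-12$ edges not contained in $B$.
Edge subdivisions preserve flagness and polytopality, and $B$ remains a full subcomplex.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Agol} I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.
\bibitem{AL} I.~Agol and F.~Lin, \emph{Hyperbolic four-manifolds with vanishing Seiberg--Witten invariants}, Contemp. Math. \textbf{760} (2020), 1--8.
\bibitem{BM} G.~Brinkmann and B.~D. McKay, \emph{Fast generation of planar graphs}, MATCH Commun. Math. Comput. Chem. \textbf{58} (2007), 323--357.
\bibitem{Choi} S.~Choi, \emph{Symplectic small covers in dimension four}, arXiv:2605.01275.
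\bibitem{Choi2} S.~Choi, \emph{Symplectic and projective small covers over products of polygons}, arXiv:2605.22554.
\bibitem{Davis} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton Univ. Press, 2008.
\bibitem{DJ} M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.
\bibitem{DO} M.~W. Davis and B.~Okun, \emph{Vanishing theorems and conjectures for the $\ell^2$-homology of right-angled Coxeter groups}, Geom. Topol. \textbf{5} (2001), 7--74.
\bibitem{FS} R.~Fintushel and R.~J. Stern, \emph{Immersed spheres in $4$-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995), 145--157.
\bibitem{FM} R.~H. Fox and J.~W. Milnor, \emph{Singularities of $2$-spheres in $4$-space and cobordism of knots}, Osaka J. Math. \textbf{3} (1966), 257--267.
\bibitem{Gompf} R.~E. Gompf, \emph{Symplectically aspherical manifolds with nontrivial $\pi_2$}, Math. Res. Lett. \textbf{5} (1998), 599--603.
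\bibitem{Ishida} H.~Ishida, \emph{Symplectic real Bott manifolds}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3009--3014.
\bibitem{KMT} D.~Kotschick, J.~W. Morgan, and C.~H. Taubes, \emph{Four-manifolds without symplectic structures but with nontrivial Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 119--124.
\bibitem{KM} P.~B. Kronheimer and T.~S. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. \textbf{1} (1994), 797--808.
\bibitem{LN} J.-P. Labb\'e and E.~Nevo, \emph{Bounds for entries of $\gamma$-vectors of flag homology spheres}, SIAM J. Discrete Math. \textbf{31} (2017), 2064--2078.
\bibitem{LW} X.~Lai and X.~Wan, \emph{Positivity of simplicial volume and uniqueness for the twelve-vertex flag three-spheres}, arXiv:2610.34743.
\bibitem{LeBrun} C.~LeBrun, \emph{Hyperbolic manifolds, harmonic forms, and Seiberg--Witten invariants}, Geom. Dedicata \textbf{91} (2002), 137--154.
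\bibitem{LM} F.~Lin and B.~Martelli, \emph{Symplectic four-manifolds and hyperbolic $\pi$-orbifolds}, arXiv:2610.15698.
\bibitem{Mil} F.~Milizia, \emph{Simplicial maps between spheres and Davis' manifolds with positive simplicial volume}, arXiv:2409.08336.
\bibitem{MMS} J.~W. Morgan, T.~S. Mrowka, and Z.~Szab\'o, \emph{Product formulas along $T^3$ for Seiberg--Witten invariants}, Math. Res. Lett. \textbf{4} (1997), 915--929.
\bibitem{MST} J.~W. Morgan, Z.~Szab\'o, and C.~H. Taubes, \emph{A product formula for the Seiberg--Witten invariants and the generalized Thom conjecture}, J. Differential Geom. \textbf{44} (1996), 706--788.
\bibitem{NP} E.~Nevo and T.~K. Petersen, \emph{On $\gamma$-vectors satisfying the Kruskal--Katona inequalities}, Discrete Comput. Geom. \textbf{45} (2011), 503--521.
\bibitem{T1} C.~H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.
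\bibitem{T2} C.~H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 9--13.
\bibitem{T3} C.~H. Taubes, \emph{The Seiberg--Witten invariants and $4$-manifolds with essential tori}, Geom. Topol. \textbf{5} (2001), 441--519.
\bibitem{Thurston} W.~P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.
\bibitem{Ven} L.~Venturello, \emph{On flag spheres with few equators}, arXiv:2203.10003.
\end{thebibliography}

\end{document}
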